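\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\title{\MakeUppercase{The colorful volume Helly theorem, an elementary proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the colorful volume Helly theorem of B\'ar\'any, Miraftab, and Theocharous: if all transversals of four finite families of convex sets in $\R^2$ intersect in area greater than $111$, then one of the families intersects in area greater than $1$. The proof rests on a fact about pentagons: from the five halfplanes defining a convex pentagon one can be dropped so that the area grows by a factor of at most $11/7$. Beyond this we need only the planar Helly theorem and Winternitz's theorem on the centroid. An independent last section treats $2d$ families in $\R^d$, with constant $(4d)^{2d}$.
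\end{abstract}

\section{Introduction}

By Helly's theorem~\cite{Helly}, finitely many convex sets in $\R^d$ share a point as soon as any $d+1$ of them do. B\'ar\'any, Katchalski, and Pach~\cite{BKP} found a counterpart for volume, in which $2d$ sets have to be inspected at a time. We write $|A|$ for the volume of $A\subset\R^d$ and $[k]$ for $\{1,\ldots,k\}$.

\begin{thm}\label{th:vol}
There is a constant $v(d)$ with this property: if any $2d$ or fewer members of a finite family $\F$ of convex sets in $\R^d$ intersect in volume greater than $v(d)$, then $|\bigcap\F|>1$.
\end{thm}

Lov\'asz (see~\cite{Barany}) extended Helly's theorem to several families $\F_1,\ldots,\F_k$, thought of as colors. All families in this note are finite and non-empty, and a {\sl transversal} is a choice of one set from each of them.

\begin{thm}\label{th:col}
If every transversal of the families $\F_1,\ldots,\F_{d+1}$ of convex sets in $\R^d$ has a common point, then so does one of the families.
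\end{thm}

Dam\'asdi, F\"oldv\'ari, and Nasz\'odi~\cite{DFN} combined the two statements using $3d$ colors. They asked whether $2d$ colors suffice, and whether the loss in volume can be as small as $d^{O(d)}$. B\'ar\'any, Miraftab, and Theocharous~\cite{BMT} showed that four colors suffice in the plane. Our purpose is a simpler proof of their theorem. It also lowers their constant $2^{18}\pi$ to $111$.

\begin{thm}\label{th:main}
If every transversal of the families $\F_1,\ldots,\F_4$ of convex sets in $\R^2$ intersects in area greater than $V=111$, then $|\bigcap\F_k|>1$ for some $k\in[4]$.
\end{thm}

We know of two earlier proofs. The one in~\cite{BMT} combines Theorem~\ref{th:vol}, the colorful Doignon theorem~\cite{DeLoera}, and Athreya's estimate for Haar-random affine lattices~\cite{Athreya}. Ivanov's proof~\cite{Ivanov} works for $2d$ colors in $\R^d$, with constant $d^{O(d^2)}$. It uses operator scaling, Gurvits's inequality for mixed discriminants, a lift to higher dimension, and a covering theorem for cones. We need none of these tools, nor Theorem~\ref{th:col}. They are replaced by the following statement, which involves no colors.

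\begin{thm}\label{th:key}
If any four of five closed halfplanes intersect in area at least $V>0$, then all five intersect in area at least $\frac7{11}V$.
\end{thm}

To deduce Theorem~\ref{th:main} we sweep the plane by a line and find a convex body $K$ such that every halfplane of one color covers most of $K$. This scheme is not new. It adapts Lov\'asz's proof of Theorem~\ref{th:col}, and Rolnick and Sober\'on~\cite[Section~4]{RS} used it, together with floating bodies, when many colors are available; see also~\cite{DLRS,DFN}. What we add is Theorem~\ref{th:key}, and the observation that it makes the scheme work with four colors because $\frac7{11}>\frac59$. Indeed, all halfplanes covering more than $\frac59$ of $K$ contain the centroid of $K$.

The proof of Theorem~\ref{th:main} is complete at the end of Section~\ref{sec:main}. Section~\ref{sec:high} is a supplement. There a dual form of the sweep improves Ivanov's constant and answers both questions of~\cite{DFN} at once.

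\begin{thm}\label{th:high}
Let $d\ge2$. If every transversal of the families $\F_1,\ldots,\F_{2d}$ of convex sets in $\R^d$ intersects in volume greater than $(4d)^{2d}$, then some $\bigcap\F_k$ contains a parallelotope of volume $2^d$.
\end{thm}

\section{Some background}\label{sec:back}

We recall a classical theorem of Winternitz; see~\cite{Blaschke}, or~\cite{Grunbaum} for all dimensions.

\begin{thm}\label{th:Win}
A closed halfplane whose boundary passes through the centroid of a convex body $K\subset\R^2$ contains at least $\frac49$ of the area of $K$.
\end{thm}

We use it in the following form.

\begin{lem}\label{lem:core}
Let $K\subset\R^2$ be a convex body with centroid at the origin, and let $H$ be a closed halfplane with $|K\cap H|\ge\frac7{11}|K|$. Then $\frac2{21}K\subset H$.
\end{lem}

\begin{proof}
Write $H=\{x:\langle a,x\rangle\le b\}$ and $K^+=\{x\in K:\langle a,x\rangle\ge0\}$. If $\frac2{21}q\notin H$ for some $q\in K$, then $\frac2{21}q+\frac{19}{21}K^+$ lies in $K\setminus H$. But its area is at least $(\frac{19}{21})^2\cdot\frac49|K|>\frac4{11}|K|$.
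\end{proof}

The reduction to halfspaces is standard. We include it for completeness.

\begin{lem}\label{lem:half}
Suppose every transversal of the families $\F_1,\ldots,\F_m$ of convex sets in $\R^d$ intersects in volume greater than $V>0$. Then there are families $\G_1,\ldots,\G_m$ of closed halfspaces with the same property such that, for each $i$, $\bigcap\G_i\subset\bigcap\F_i$ and the normals of the members of $\G_i$ span $\R^d$.
\end{lem}

\begin{proof}
In the intersection of each transversal choose a convex polytope of volume greater than $V$. Shrink each $F\in\F_i$ to the convex hull of the polytopes chosen for the transversals using $F$. All sets are now $d$-dimensional polytopes, and the hypothesis still holds. Let $\G_i$ consist of the facet halfspaces of the polytopes of color $i$.
\end{proof}

\section{Proof of Theorem~\ref{th:key}}\label{sec:key}

Let $P$ be the intersection of the five halfplanes. By Helly's theorem, applied to their interiors, $P$ has an interior point. If $P$ is unbounded, its area is infinite. If $P$ is a polygon with at most four sides, one halfplane is redundant and $|P|\ge V$. So let $P$ be a pentagon $ABCDE$. It suffices to show that dropping a suitable halfplane adds at most $\frac47|P|$ to the area. This claim is affine invariant.

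Choose the labels so that $ABC$ has the least area among the five triangles spanned by three consecutive vertices, and normalize as usual to
\[
 A=(0,2),\qquad B=(0,0),\qquad C=(2,0).
\]
Then $P$ lies in the first quadrant and all five triangles have area at least $2$. In particular $y_D=|BCD|\ge2$ and $x_E=|EAB|\ge2$. The vertices with $x\ge2$ are consecutive and include $C$ and $E$ but not $B$, so $x_D\ge2$. Likewise $y_E\ge2$.

Put $u=2x-y$ and $v=2y-x$. We claim that $u>4$ or $v>4$ somewhere on $P$. Suppose not. At $D$ and $E$ we have $2u+v=3x\ge6$ and $u+2v=3y\ge6$, so both points lie in the parallelogram $\{1\le u,v\le4\}$, which has area $3$. So does the midpoint $M=(1,1)$ of $AC$. A triangle covers at most half of a parallelogram containing it, and we get the contradiction
\[
 \tfrac32\ge|MDE|=\tfrac12\bigl(|ADE|+|CDE|\bigr)\ge2 .
\]

By symmetry we may assume that $u>4$, that is, $x>2+y/2$, at some point of $P$. The halfplane of the side $CD$ has the form $x\le2+sy$, and so $s>\frac12$. Hence $x_D=2+sy_D>3$ and $|ACD|=x_D+y_D-2>3$, which gives
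\[
 |P|=|ABC|+|ACD|+|ADE|>2+3+2=7 .
\]
The region gained by dropping the halfplane of $BC$ lies in the triangle $\{y\le0,\ 0\le x\le2+sy\}$, whose area is $2/s<4<\frac47|P|$. \qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

By Lemma~\ref{lem:half} we may assume that all sets are closed halfplanes, and that a member of $\F_1$ and a member of $\F_2$ intersect in a wedge $W$. Rotate the plane so that $W$ has a unique lowest point and no boundary line is horizontal. Let $H_t=\{y\le t\}$ and
\[
 m(t)=\min_T|T\cap H_t|,
\]
where $T$ runs over the intersections of three halfplanes of three different colors.

The length of a horizontal section of $T$ is either always infinite or a finite continuous function of the height. So $|T\cap H_t|$ is either infinite for all $t$, or finite and continuous with limit $0$ as $t\to-\infty$. The second case occurs when $T\subset W$. As $t\to\infty$, each $|T\cap H_t|$ tends to $|T|>V$. Therefore $m(t)=V$ for some $t$.

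Fix this $t$ and a $T$ attaining the minimum. Then $K=T\cap H_t$ is a convex body of area $V$. Let $\F_k$ be the color not used by $T$, and let $H\in\F_k$. Consider $H$, $H_t$, and the three halfplanes of $T$. Any four of these five intersect in area at least $V$: if $H_t$ is left out they form a transversal, and otherwise the area is at least $m(t)$. Theorem~\ref{th:key} gives $|K\cap H|\ge\frac7{11}|K|$.

Move the origin to the centroid of $K$. By Lemma~\ref{lem:core} every $H\in\F_k$ contains $\frac2{21}K$, so $|\bigcap\F_k|\ge\frac4{441}\cdot111>1$. \qed

\section{Proof of Theorem~\ref{th:high}}\label{sec:high}

Assume the families consist of halfspaces as in Lemma~\ref{lem:half}. A {\sl weighted transversal} is a list $z=(a_i,b_i)_{i\in[2d]}$ in which, for each $i$, either $(a_i,b_i)=(0,0)$ or $\{x:\langle a_i,x\rangle\le b_i\}\in\F_i$. These lists form a closed cone $Z$, not necessarily convex.

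For a $d$-element set $I\subset[2d]$ put $\delta_I=|\det(a_i)_{i\in I}|^{1/d}$, and call $I$ a {\sl basis} if $\delta_I>0$. In that case let $\|a\|_I=\sum|c_i|$ for $a=\sum_{i\in I}c_ia_i$, and let $S_I=\sum_{j\notin I}\|a_j\|_I$. With $L=2d^2$ and $C=2dL$ define
\begin{equation}\label{eq:Psi}
 \Psi(z)=\max_I\ \delta_I\bigl(C+\min\{S_I,L\}\bigr)-\sum_{i=1}^{2d}b_i ,
\end{equation}
where the term of $I$ is $0$ if $I$ is not a basis. The function $\Psi$ is continuous and positively homogeneous of degree one. We maximize it with $\sum a_i$ fixed; this sum plays the role of the direction of the sweep.

\medskip\noindent{\bf Step 1: $\Psi(z)<0$ if $z\ne0$ and $\sum a_i=0$.}
As in~\cite{Ivanov}, we bound a volume by means of a positive dependence among normals. The functions $y_i=b_i-\langle a_i,x\rangle$ have constant sum $s=\sum b_i$. The set where they are all nonnegative has volume greater than $(4d)^{2d}$, and evaluating at an interior point gives $s>0$. For each basis $I$ this set lies in the simplex $\{y_i\ge0\ (i\in I),\ \sum_{i\in I}y_i\le s\}$, of volume $s^d/(d!\,\delta_I^d)$. Since $d!\ge(d/e)^d$, we get $s>5d^3\delta_I\ge(C+L)\delta_I$, as required.

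\medskip\noindent{\bf Step 2: the extremal choice.}
Pick linearly independent outer normals, one from each of $\F_1,\ldots,\F_d$. In their positive hull pick a vector $w$ outside the linear span of any $d-1$ normals of our halfspaces. The set $Z_w=\{z\in Z:\sum a_i=w\}$ is closed and non-empty, and each of its members has a basis. If $z_n\in Z_w$ and $\|z_n\|_2\to\infty$, then Step~1 applies to every limit point of $z_n/\|z_n\|_2$, so $\Psi(z_n)\to-\infty$. Thus the maximizers of $\Psi$ on $Z_w$ form a non-empty compact set. Let $z$ be one of largest Euclidean norm, and let $I$ be a basis attaining the maximum in~\eqref{eq:Psi}.

The usual determinant exchange shows that $S_I<L$. Otherwise some $a_j$, $j\notin I$, has a coordinate of absolute value at least $2$ in the basis $I$. Exchanging it for the corresponding basis vector gives a basis $J$ with
\[
 C\delta_J\ge2^{1/d}C\delta_I>\bigl(1+\tfrac1{2d}\bigr)C\delta_I=(C+L)\delta_I ,
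\]
contrary to the choice of $I$. Consequently
\[
 \Psi_I=C\delta_I+\sum_{j\notin I}\delta_I\|a_j\|_I-\sum_{i=1}^{2d}b_i
\]
satisfies $\Psi_I\le\Psi$ near $z$, with equality at $z$. So $z$ is a local maximum of $\Psi_I$ on $Z_w$.

\medskip\noindent{\bf Step 3: some color is unused.}
The $d+1$ vectors $\sum_{i\in I}a_i$ and $a_j$, $j\notin I$, are linearly dependent. So $\sum\gamma_ia_i=0$ for some nonzero $\gamma\in\R^{2d}$ that is constant on $I$. For small $|t|$, multiplying each pair $(a_i,b_i)$ by $1+t\gamma_i$ gives a point $z(t)\in Z_w$. This multiplies $\delta_I$ by the common factor on $I$, and $\delta_I\|a_j\|_I$ by $1+t\gamma_j$. Hence $\Psi_I(z(t))$ is affine in $t$. By local maximality it is constant, so $z(t)$ also maximizes $\Psi$ for small $|t|$. Since $z$ is the midpoint of $z(t)$ and $z(-t)$ and has the largest norm, $z(t)=z$. Thus $(a_k,b_k)=(0,0)$ for some $k$, and of course $k\notin I$.

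\medskip\noindent{\bf Step 4: the parallelotope.}
For small $u=\sum_{i\in I}u_ia_i$, let $z_u$ arise from $z$ by multiplying the $i$th pair by $1-u_i$ for each $i\in I$. Its normals add up to $w-u$. This operation multiplies $\delta_I$ by $\prod(1-u_i)^{1/d}$ and divides $i$th coordinates by $1-u_i$, so $g(u)=\Psi_I(z_u)$ is smooth near $0$. Put $p=\nabla g(0)$.

Let $H=\{x:\langle a,x\rangle\le b\}$ be any member of $\F_k$. For small $t>0$, placing $(ta,tb)$ in position $k$ of $z_{ta}$ gives a point of $Z_w$ near $z$, at which $\Psi_I$ equals
\[
 g(0)+t\bigl(\langle a,p\rangle+\delta_I\|a\|_I-b\bigr)+o(t).
\]
By local maximality $\langle a,p\rangle+\delta_I\|a\|_I\le b$. Now $\delta_I\|a\|_I$ is the maximum of $\langle a,x\rangle$ on the parallelotope
\[
 Q=\{x:|\langle a_i,x\rangle|\le\delta_I\text{ for all }i\in I\}.
\]
So $p+Q\subset H$ for every $H\in\F_k$, and $|Q|=(2\delta_I)^d/\delta_I^d=2^d$. \qed

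\end{document}
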